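\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Small components and rigid algebras in three variables]{Small components of Hilbert schemes and rigid graded algebras in three variables}
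\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic zero. We show that an irreducible component of the Hilbert scheme of $d$ points of $\Af^3_K$ has dimension at least $3d$ whenever its generic local ring is a complete intersection, reduced or not. The corresponding bound holds for Quot schemes of every rank. We deduce, with no hypothesis on the local rings of the Hilbert scheme, that every positively graded Artinian algebra $A\neq K$ of embedding dimension at most three is a flat limit of algebras not isomorphic to $A$. Thus $A$ is not rigid, even in the weak sense that ignores obstructed infinitesimal deformations. Whether the bound $3d$ holds for all components remains open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S:=K[x,y,z]$, where $K$ is algebraically closed of characteristic zero, and let $\Quot^d_r$ be the scheme of quotients of $S^r$ of length $d\geq 1$. For $r=1$ this is the Hilbert scheme $\Hilb^d(\Af^3)$. The quotients supported at $d$ distinct points are dense in a component of dimension $(r+2)d$, and we call a component \emph{small} if its dimension is lower than that. Small components are related to rigid algebras: if all the algebras near a given $A=S/I$ are isomorphic to $A$, and $A$ has a non-zero derivation, then they fill a small component.

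Explicit equations of Hilbert schemes are provided by the marked schemes of Cioffi and Roggero \cite{CR,BLR}, but these equations are usually too numerous to give a lower bound on the dimension. In four variables the natural bound fails, since $\Hilb^8(\Af^4)$ has a generically smooth component of dimension $25$ \cite{IE,CEVV}. In three variables Iarrobino proved reducibility for $d\geq 78$ by exhibiting large families \cite{Ia}. Whether there are small components is the first question of \cite[Problem IV]{Je}, and the existence of rigid local Artinian algebras is asked in \cite{AIM}. The non-smoothable components of $\Hilb^d(\Af^3)$ are expected to be generically non-reduced (see \cite{Je,Si}). For this reason a lower bound on tangent spaces answers neither question: the tangent vectors that it produces may all be obstructed.

We obtain two results that do take nilpotents into account.
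\begin{itemize}
\item The generic local ring of a small component of $\Quot^d_r$ cannot be a complete intersection (Theorem \ref{main}).
\item If $I\subset S$ has colength $d\geq2$ and is homogeneous for some positive weights, then $S/I$ is a flat limit of algebras not isomorphic to it (Theorem \ref{rigid}).
\end{itemize}
These results fall short of excluding all small components, and the second one does not cover algebras without a positive grading. Example \ref{limit} shows where the method stops.

Sections 1 and 2 are preparatory, and we claim no priority for their statements. In section 1 we derive from Haiman's theorem on the isospectral Hilbert scheme \cite{H1} that a correspondence among three Hilbert schemes of the plane is Cohen--Macaulay (Proposition \ref{CM}). The idea of isolating a component through a sign-isotypic summand comes from the McKay correspondence \cite{BKR,H2} and from Arinkin's construction of the Poincar\'e sheaf \cite{Ar}. For related questions on commuting pairs of matrices see \cite{Gi,SY}. In section 2 we realize every infinitesimal family of $S$-modules of finite length by a map from the $z$-line to this correspondence, and infer that a Fitting ideal of the cotangent sheaf of $\Quot^d_r$ is zero (Proposition \ref{fitting}). Results in two variables are applied to a different rigidity problem on space curves in \cite{CGI}. In section 3 we compare this vanishing with a theorem of Scheja and Storch on Jacobian determinants. In section 4 we show, using the description of $\Hilb^d(\Af^3)$ as a critical locus, that the complete intersection hypothesis would hold automatically at a rigid graded algebra.

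Our reference for Fitting ideals, Cohen--Macaulay modules and the Hilbert--Burch theorem is \cite{E}.

\section{A correspondence among Hilbert schemes of the plane}

In this section we build the variety on which the computation of section 2 takes place.

Let $H_n:=\Hilb^n(\Af^2)$, and let $X_n\subset H_n\times(\Af^2)^n$ be the reduced closed subscheme of the points $(Z,p_1,\ldots,p_n)$ such that $p_1+\cdots+p_n$ is the cycle of $Z$. We use the following results.
\begin{itemize}
\item $H_n$ is smooth and irreducible of dimension $2n$ \cite{Fo}.
\item The subschemes of length $n\geq 1$ supported at a given point of the plane form an irreducible variety of dimension $n-1$ \cite{Br}.
\item $X_n$ is irreducible and Cohen--Macaulay of dimension $2n$ \cite{H1}.
\end{itemize}
The projection $X_n\to H_n$ is finite. Since $X_n$ is reduced, each section $p_i$ factors through the universal subscheme. We identify the structure sheaf of a finite flat family with its direct image on the base.

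\begin{definition}
Fix $a\geq1$ and $b\geq 0$, and put $n:=a+b$ and $H:=H_a\times H_b\times H_n$. We write $(Z_1,Z_2,Z_0)$ for the points of $H$ and for its universal subschemes. The open set $U\subset H_a\times H_b$ of disjoint pairs embeds in $H$ by $Z_0=Z_1\cup Z_2$. We denote by $Y$ its closure, with the reduced structure.
\end{definition}

The variety $Y$ is integral of dimension $2n$, and $Z_1,Z_2\subseteq Z_0$ over $Y$. Hence
$$P:=\ker(\cO_{Z_0}\to\cO_{Z_2})$$
is an $\cO_Y[x,y]$-module, locally free of rank $a$ over $\cO_Y$, whose formation commutes with base change. The ideal of $Z_1$ kills $P$, because it does so over $U$.

\begin{proposition}\label{CM}
The variety $Y$ is Cohen--Macaulay. Outside a closed subset of codimension at least two, the fibres of $P$ and of $\cO_{Z_1}$ are isomorphic $K[x,y]$-modules.
\end{proposition}

\begin{proof}
Let $B$ be the coordinate ring of $(\Af^2)^n$ and consider the scheme-theoretic fibre product
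$$W:=(X_a\times X_b)\times_{\Spec B}X_n.$$
It is defined by $2n$ equations in the Cohen--Macaulay variety $X_a\times X_b\times X_n$ of dimension $4n$. Stratify $(\Af^2)^n$ according to the coincidences among the $p_i$. On a given stratum, suppose that the $j$-th distinct point occurs $a_j$ times among $p_1,\ldots,p_a$ and $b_j$ times among $p_{a+1},\ldots,p_n$. The part of $W$ over this stratum has dimension
$$\sum_j\Big(2+\max(a_j-1,0)+\max(b_j-1,0)+(a_j+b_j-1)\Big).$$
The $j$-th summand is $2(a_j+b_j)$ if $a_jb_j=0$, and $2(a_j+b_j)-1$ otherwise. So $\dim W\leq 2n$, and $W$ is Cohen--Macaulay of pure dimension $2n$.

Let $W'\subseteq W$ be the closed subset where $Z_1,Z_2\subseteq Z_0$. If $\max(a_j,b_j)\geq2$, these inclusions fail for some triple of subschemes supported at the $j$-th point: take subschemes of distinct lines. The variety of such triples is irreducible, so passing to $W'$ lowers the $j$-th summand by at least one. Therefore the part of $W'$ over a stratum has dimension
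\begin{itemize}
\item[(i)] at most $2n-1$, unless the $p_i$ are pairwise distinct;
\item[(ii)] at most $2n-2$, if $a_j\geq2$ and $b_j\geq1$ for some $j$.
\end{itemize}

The projection $\pi:W\to H$ is finite and invariant under $\mathfrak S_a\times \mathfrak S_b$. Let $Q$ be the sign-isotypic part of $\pi_*\cO_W$. Being a direct summand, $Q$ is a Cohen--Macaulay $\cO_H$-module of pure dimension $2n$. Since $W$ is a closed subscheme of $H\times\Spec B$, the module $Q$ is generated by the products
\begin{equation}\label{alt}
\det\big(f_k(p_i)\big)_{1\leq k,i\leq a}\cdot\det\big(g_k(p_{a+i})\big)_{1\leq k,i\leq b},\qquad f_k,g_k\in K[x,y].
\end{equation}
Restrict to an affine open subset of $H$ on which $\cO_{Z_1}$ and $\cO_{Z_2}$ have monomial bases $e_1,\ldots,e_a$ and $e'_1,\ldots,e'_b$. Let $\Delta$ be the product \eqref{alt} formed with these bases. Expanding the $f_k$ and the $g_k$ in the bases, we see that $\Delta$ generates $Q$. Thus $Q\cong\cO_H/\mathfrak a$, where $\mathfrak a$ is the annihilator of $\Delta$.

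Let $f$ belong to the ideal of $Z_0$ and write $f=\sum c_ke_k$ in $\cO_{Z_1}$. On $W$ we have $\sum_k c_ke_k(p_i)=0$ for $i\leq a$, so $c_k\Delta=0$ by Cramer's rule. The same holds for $Z_2$. Hence the support of $Q$ is contained in $\pi(W')$. By (i), every associated point of $Q$ lies in the open set $H^\circ$ where $Z_0$ is reduced.

Over $H^\circ$, the scheme $W$ is the smooth variety of $n$-tuples of distinct points, its image is $Y\cap H^\circ$, and $\Delta$ is invertible on it. So $\mathfrak a$ agrees with the ideal of $Y$ on $H^\circ$, and therefore everywhere. We conclude that $\cO_Y$ is locally isomorphic to $Q$, which proves the first assertion.

By (ii), outside a closed subset of $Y$ of codimension at least two, every $j$ satisfies $b_j=0$ or $a_j\leq1$. In the first case the fibres of $P$, $\cO_{Z_0}$ and $\cO_{Z_1}$ agree at the $j$-th point. In the second case the fibres of $P$ and $\cO_{Z_1}$ have there the same length, which is at most one. This proves the second assertion.
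\end{proof}

Fix $r\geq1$. Let $V$ be the total space of the vector bundle $P^{r+1}$ over $Y$, with tautological sections $v,w_1,\ldots,w_r$ of $P$. It is an integral Cohen--Macaulay variety. On $V$ we have the $\cO_V[x,y]$-linear map
$$\varphi:\cO_{Z_1}\to P,\qquad 1\mapsto v,$$
between bundles of rank $a$. It is injective, being generically an isomorphism. Let $D$ be the divisor of $\det\varphi$.

\begin{lemma}\label{divisor}
\'Etale locally at each generic point of $D$, the variety $V$ is smooth, $Z_1$ is a disjoint union of sections $p_1,\ldots,p_a$, and $\varphi$ is diagonal with entries $t,1,\ldots,1$, where $t$ is a local coordinate.
\end{lemma}

\begin{proof}
A component of $D$ that does not dominate $Y$ is the full preimage of a divisor of $Y$. Over the points of that divisor no vector would generate $P$, against Proposition \ref{CM}. So each generic point of $D$ lies over $Y\cap H^\circ$. There, after ordering the points of $Z_1$, the map $\varphi$ is diagonal, and its entries $v(p_1),\ldots,v(p_a)$ are independent coordinates on the fibres of $V$. Exactly one of them vanishes at a generic point of $D$.
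\end{proof}

\section{Families of modules and Fitting ideals}

In this section $R$ is a local Artinian $K$-algebra with residue field $K$. We put $\Lambda:=R[z]$ and $S_R:=\Lambda[x,y]$, and we fix an $S_R$-module $M$ that is free of rank $d$ over $R$. Let $f\in R[x]$, $g\in R[y]$ and $\delta\in R[z]$ be the characteristic polynomials of $x$, $y$ and $z$ on $M$. They are monic of degree $d$, and they kill both $M$ and $M^*:=\Hom_R(M,R)$.

If $Z$ is the matrix of $z$ on $M$, then $z-Z$ gives a free resolution of $M$ over $\Lambda$ of length one, compatible with the actions of $x$ and $y$. Consequently
\begin{equation}\label{basic}
\Fitt_0^\Lambda(M)=(\delta),\qquad \Ext^1_\Lambda(M,\Lambda)\cong M^* \ \text{ as $S_R$-modules}.
\end{equation}

\begin{definition}
A \emph{lattice} is an $S_R$-module $E$ that is finitely generated and projective over $\Lambda$. Its dual is the lattice $E^\vee:=\Hom_\Lambda(E,\Lambda)\cong\Ext^2_{S_R}(E,S_R)$.
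\end{definition}

\begin{lemma}\label{arc}
Let $q:S_R^r\to M$ be a surjection. For suitable $a$ and $b$ there is a morphism $\gamma:\Spec\Lambda\to V$ such that $\gamma^*\varphi$ is injective, its cokernel is $M$, and the sections $\gamma^*w_1,\ldots,\gamma^*w_r$ induce $q$.
\end{lemma}

\begin{proof}
Let $I_1:=(f,g)^d$. The ring $S_R$ is finite and free over $\Lambda[f,g]$, so $S_R/I_1$ is a lattice. Dualizing the Hilbert--Burch resolution of $I_1$, we get a presentation of $(S_R/I_1)^\vee$ with $d$ generators and with all entries in $(f,g)$. Hence there is a surjection $(S_R/I_1)^\vee\to M^*$. Its kernel is a lattice, because $M^*$ has projective dimension one over $\Lambda$. If $E$ is the dual of this kernel, then $I_1E=0$, and \eqref{basic} applied to $M^*$ gives an exact sequence
\begin{equation}\label{seq}
0\to S_R/I_1\to E\to M\to0.
\end{equation}

Let $m_0\in E$ be the image of $1$, and let $m_1,\ldots,m_d\in E$ lift an $R$-basis of $M$. For $i\geq 1$ write $\delta m_i=h_im_0$ with $h_i\in S_R$. Choose $k\geq d$ such that $kd$ exceeds the degree in $x,y$ of every $h_i$. Denoting by $e_0,\ldots,e_d$ the basis of $S_R^{d+1}$, let $\Psi$ be the $(d+1)\times d$ matrix with columns
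$$f^ke_{i-1}+(g^k+\delta)e_i-h_ie_0,\qquad i=1,\ldots,d.$$
These columns are relations among $m_0,\ldots,m_d$.

Let $I_2$ be the ideal of maximal minors of $\Psi$. The leading forms in $x,y$ of these minors are $\pm x^{kdi}y^{kd(d-i)}$ for $0\leq i\leq d$, so $S_R/I_2$ is finite over $\Lambda$. Thus the Hilbert--Burch complex of $\Psi$ is acyclic over every residue field of $\Lambda$. By the local criterion of flatness, the complex is acyclic and $S_R/I_2$ is a lattice. In particular $I_2\cong\coker\Psi$ surjects onto $E$. The kernel of this surjection is an ideal $I_0\subseteq I_2$, and $S_R/I_0$ is a lattice, being an extension of $S_R/I_2$ by $E$.

Let $a$ and $b$ be the ranks of $S_R/I_1$ and $S_R/I_2$. Then $E$ has rank $a$ and $S_R/I_0$ has rank $a+b$, so $(I_1,I_2,I_0)$ defines a morphism $\Spec\Lambda\to H$.

The minor of $\Psi$ that omits the row of $e_0$ is $(g^k+\delta)^d$, which is congruent to $\delta^d$ modulo $I_1$. So $I_1$ and $I_2$ become comaximal after inverting $\delta$. The inclusion $I_1I_2\subseteq I_0$ then becomes an equality, by comparison of ranks. Hence $\Spec\Lambda[1/\delta]$ maps to $U$. Since $\delta$ is a non-zerodivisor of $\Lambda$, the whole morphism factors scheme-theoretically through $Y$.

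The pull-back of $P$ is $I_2/I_0=E$. We define $\gamma$ by taking $v=m_0$ and by taking for $w_i$ a lift to $E$ of the image under $q$ of the $i$-th basis vector. Then $\gamma^*\varphi$ is the injection in \eqref{seq}.
\end{proof}

\begin{lemma}\label{divisibility}
If $L:=\ker q$, then $\Fitt_0^\Lambda(L\otimes_{S_R}M^*)\subseteq(\delta^{r+2})$.
\end{lemma}

\begin{proof}
On $V$ put $N:=\coker\varphi$ and $N':=\coker\varphi^\vee$, where $\varphi^\vee$ is the $\cO_V$-dual of $\varphi$. Replace $V$ by the open subset on which $w_1,\ldots,w_r$ generate $N$ over $\cO_V[x,y]$. This subset contains the image of $\gamma$. Set
$$\mathcal L:=\ker(\cO_V[x,y]^r\to N),\qquad \mathcal T:=\mathcal L\otimes_{\cO_V[x,y]}N'.$$
The sheaf $\mathcal T$ is coherent over $\cO_V$, because $N'$ is.

We compute $\mathcal T$ at a generic point of $D$, using Lemma \ref{divisor}. The local ring is a discrete valuation ring $O$ with uniformizer $t$. Both $N$ and $N'$ are the residue field $\kappa=O/(t)$ of the maximal ideal
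$$\mathfrak n=(t,\ x-x(p_1),\ y-y(p_1))\subset O[x,y].$$
Locally at $\mathfrak n$, the module $\mathcal L$ is the direct sum of $\mathfrak n$ and of a free module of rank $r-1$. As $\mathfrak n/\mathfrak n^2\cong\kappa^3$, we find $\mathcal T\cong\kappa^{r+2}$, whose zeroth Fitting ideal is $(t^{r+2})$.

Since $V$ is Cohen--Macaulay, the divisor $(r+2)D$ has no embedded points. Therefore
\begin{equation}\label{univ}
\Fitt_0^{\cO_V}(\mathcal T)\subseteq(\det\varphi)^{r+2}
\end{equation}
on the whole of $V$.

The locally free resolution $\varphi$ of $N$ stays injective under $\gamma$, so $\operatorname{Tor}_1^{\cO_V}(N,\Lambda)=0$ and $\gamma^*\mathcal L=L$. By \eqref{basic}, we have $\gamma^*N'\cong M^*$, and $\gamma^*\det\varphi$ generates $(\delta)$. Thus $\gamma^*\mathcal T\cong L\otimes_{S_R}M^*$. Fitting ideals commute with base change, so the statement is the pull-back of \eqref{univ}.
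\end{proof}

\begin{lemma}\label{coefficient}
Let $T$ be a $\Lambda$-module that is finitely generated over $R$. If $\Fitt_0^\Lambda(T)\subseteq(\chi)$, with $\chi$ monic of degree $e\geq1$, then $\Fitt^R_{e-1}(T)=0$.
\end{lemma}

\begin{proof}
Choose $m\geq e$ generators of $T$ over $R$, a matrix $C$ whose columns generate their relations, and an $m\times m$ matrix $Z'$ over $R$ that lifts the action of $z$. The columns of $(C\mid z-Z')$ are relations over $\Lambda$, so the minors of order $m$ of this matrix are multiples of $\chi$.

The ideal $\Fitt^R_{e-1}(T)$ is generated by the minors $\mu$ of order $m-e+1$ of $C$. Given $\mu$, take the columns of $C$ that it uses, together with the $e-1$ columns of $z-Z'$ indexed by the rows that it does not use. The resulting determinant has degree at most $e-1$ in $z$, and its coefficient of $z^{e-1}$ is $\pm\mu$. A multiple of $\chi$ of degree less than $e$ is zero, so $\mu=0$.
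\end{proof}

\begin{proposition}\label{fitting}
The ideal sheaf $\Fitt_{(r+2)d-1}(\Omega_{\Quot^d_r})$ is zero.
\end{proposition}

\begin{proof}
By Krull's intersection theorem it is enough to check the vanishing in each ring $R=\cO_{\Quot^d_r,p}/\mathfrak m_p^k$, with $p$ a closed point. Let $M=S_R^r/L$ be the universal quotient over $R$. For every $R$-module $F$, the lifts of this quotient to the trivial square-zero extension $R\oplus F$ are classified by
$$\Hom_{S_R}(L,M\otimes_RF)=\Hom_R(L\otimes_{S_R}M^*,F).$$
Hence $\Omega_{\Quot^d_r}\otimes R\cong L\otimes_{S_R}M^*$. Now apply Lemmas \ref{divisibility} and \ref{coefficient} with $\chi=\delta^{r+2}$.
\end{proof}

\begin{remark}\label{threefold}
The same statement holds for the Quot scheme of a vector bundle of rank $r$ on a smooth quasi-projective threefold. Indeed, it depends only on the completed local rings at closed points, and each of these is a completed local ring of $\Quot^d_r$.
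\end{remark}

\section{Components that are generically complete intersections}

Modulo nilpotents, Proposition \ref{fitting} only says that tangent spaces have dimension at least $(r+2)d$. In this section we use its full strength, together with the following theorem of Scheja and Storch \cite{SS} (see also \cite{EU}).

\smallskip
\emph{If $F$ is a field of characteristic zero and $F[[t_1,\ldots,t_m]]/(f_1,\ldots,f_m)$ is a non-zero Artinian ring, then $\det(\partial f_i/\partial t_j)$ generates its socle. In particular this determinant is not zero in the ring.}

\begin{theorem}\label{main}
Let $\mathcal Z$ be an irreducible component of $\Quot^d_r$ with generic point $\eta$. If $\cO_{\Quot^d_r,\eta}$ is a complete intersection, then $\dim\mathcal Z\geq(r+2)d$. The same holds for the Quot scheme of a vector bundle of rank $r$ on any smooth quasi-projective threefold.
\end{theorem}

\begin{proof}
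Let $O$ be the local ring at $\eta$ and let $e:=\dim\mathcal Z$. The ring $O$ is Artinian, and it contains a coefficient field $F\supseteq K$, finitely generated of transcendence degree $e$ over $K$. By hypothesis
$$O\cong F[[t_1,\ldots,t_m]]/(f_1,\ldots,f_m)$$
for some $m\geq0$. In the exact sequence
$$\Omega_{F/K}\otimes_FO\to\Omega_{O/K}\to\Omega_{O/F}\to0$$
the first term is generated by $e$ elements. Therefore
$$\Fitt_e(\Omega_{O/K})\supseteq\Fitt_0(\Omega_{O/F})=\big(\det(\partial f_i/\partial t_j)\big),$$
and the right-hand side is not zero by the theorem of Scheja and Storch. On the other hand, $\Fitt_j(\Omega_{O/K})=0$ for all $j<(r+2)d$, by Proposition \ref{fitting} and Remark \ref{threefold}. So $e\geq(r+2)d$.
\end{proof}

Since the complete intersection property passes to localizations, we obtain the following.

\begin{corollary}\label{lci}
If $\Hilb^d(\Af^3)$ is a local complete intersection at a point, then every component through that point has dimension at least $3d$.
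\end{corollary}

The component of dimension $25$ of $\Hilb^8(\Af^4)$ shows that the analogous statement is false in four variables.

\section{Rigid graded algebras}

In this section $x,y,z$ have positive integer weights $\omega_1,\omega_2,\omega_3$, the ideal $I\subset S$ is homogeneous of colength $d$, and $A:=S/I$. We put
$$s:=3d-\dim_K\Der_K(A).$$

\begin{definition}
The algebra $A$ is \emph{weakly rigid} if $S/I'\cong A$ for all the closed points $[I']$ of some neighbourhood of $[I]$ in $\Hilb^d(\Af^3)$.
\end{definition}

An algebra without non-trivial first-order deformations is weakly rigid. The definition is less demanding, since it allows first-order deformations that are obstructed. So excluding weak rigidity is the stronger statement.

Let $\mathcal U$ be the non-commutative Hilbert scheme. It is the quotient by $GL_d$ of the set of quadruples $(X_1,X_2,X_3,u)$, where the $X_i$ are $d\times d$ matrices and the vector $u$ generates $K^d$ under them. The variety $\mathcal U$ is smooth, and $\Hilb^d(\Af^3)\subseteq\mathcal U$ is the scheme-theoretic critical locus of
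$$\Phi:=\operatorname{tr}\big(X_1[X_2,X_3]\big)$$
(see \cite{BBS}). Thus it is locally defined by $\dim\mathcal U$ equations. The grading allows us to discard $s$ of them.

\begin{lemma}\label{equations}
Near $[I]$, the ideal of $\Hilb^d(\Af^3)$ in $\mathcal U$ is generated by $\dim\mathcal U-s$ elements.
\end{lemma}

\begin{proof}
Let $(O,\mathfrak m)$ be the local ring of $\mathcal U$ at $[I]$, and let $J\subset O$ be the ideal of the Hilbert scheme. It consists of the elements $\partial\Phi$ with $\partial\in\Der_K(O)$. The multiplicative group acts on $\mathcal U$ by scaling $X_i$ with weight $\omega_i$, and it fixes $[I]$ because $I$ is homogeneous. The corresponding vector field $\theta$ therefore satisfies
$$\theta\in\mathfrak m\Der_K(O),\qquad \theta\Phi=\omega\Phi,\qquad\text{where }\omega:=\omega_1+\omega_2+\omega_3.$$

Let $\xi=g_1\partial_x+g_2\partial_y+g_3\partial_z$ be a non-zero homogeneous derivation of $S$ of degree $k$. Note that $k\geq-\max\omega_i>-\omega$. Choose homogeneous non-commutative polynomials $\tilde g_i$ lifting the $g_i$. The substitution
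$$X_i\mapsto X_i+\varepsilon\,\tilde g_i(X_1,X_2,X_3),\qquad\varepsilon^2=0,$$
defines a vector field $\tilde\xi$ on $\mathcal U$ with $[\theta,\tilde\xi]=k\tilde\xi$. Over any ring it takes commuting triples to commuting triples, so $\tilde\xi(J)\subseteq J$. For every $\partial\in\Der_K(O)$ we then have
$$\partial(\tilde\xi\Phi)=\tilde\xi(\partial\Phi)+[\partial,\tilde\xi]\Phi\in J.$$
Since $\theta\in\mathfrak m\Der_K(O)$, it follows that $(\omega+k)\,\tilde\xi\Phi=\theta(\tilde\xi\Phi)$ lies in $\mathfrak mJ$. As $\omega+k>0$, we get $\tilde\xi\Phi\in\mathfrak mJ$.

Up to sign, the value of $\tilde\xi$ at $[I]$ is the tangent vector $h\mapsto\xi(h)\bmod I$ in $\Hom_S(I,A)$. By the exact sequence
$$0\to\Der_K(A)\to\Der_K(S,A)\cong A^3\to\Hom_S(I,A),$$
these values span a space of dimension $s$. Choose $\tilde\xi_1,\ldots,\tilde\xi_s$ with independent values, and complete them to a basis of the free module $\Der_K(O)$. The derivatives of $\Phi$ along this basis generate $J$. The first $s$ of them lie in $\mathfrak mJ$, so they are superfluous by Nakayama's lemma.
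\end{proof}

\begin{theorem}\label{rigid}
If $d\geq2$, then
$$\dim_{[I]}\Hilb^d(\Af^3)>3d-\dim_K\Der_K(A).$$
In particular $A$ is not weakly rigid: it is the special fibre of a flat family over a smooth curve whose general fibre is not isomorphic to $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{equations}, the dimension at $[I]$ is at least $s$, and if it equals $s$ then the Hilbert scheme is a local complete intersection at $[I]$. In that case Corollary \ref{lci} gives $s\geq3d$. But the Euler derivation of $A$ is not zero, because $A\neq K$ and the characteristic is zero. Hence $s<3d$, and the strict inequality follows.

The surjections $S\to A$ form an open subset of $A^3$, of dimension $3d$. Two of them have the same kernel exactly when they differ by an automorphism of $A$. The group $\operatorname{Aut}(A)$ acts freely on them and has dimension $\dim_K\Der_K(A)$. So the points $[I']$ with $S/I'\cong A$ form a constructible set of dimension $s$. Some component through $[I]$ has greater dimension, and hence contains an irreducible curve through $[I]$ that does not lie in the closure of this set. The normalization of that curve carries the required family.
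\end{proof}

We end by showing that the hypothesis of Theorem \ref{main} cannot be removed using only Proposition \ref{fitting} and the structure of a critical locus.

\begin{example}\label{limit}
Consider the function $t_1^3+t_2^3+t_3^3+ct_1t_2t_3$ of the four variables $c,t_1,t_2,t_3$, on the open set $c^3\neq-27$. Its critical locus is supported on the $c$-line. The three derivatives in the $t_i$ define an Artinian complete intersection over $K(c)$. The derivative in $c$ is $t_1t_2t_3$, which generates the socle of that ring. Thus the generic local ring of the critical locus satisfies $(t_1,t_2,t_3)^3=0$, and all the minors of order three of the Hessian matrix vanish in it. So $\Fitt_1(\Omega)=0$ at the generic point, although the component has dimension one.

The additional equation appears because the singularity transversal to the component varies with $c$. Lemma \ref{equations} shows that, at a graded point of the Hilbert scheme, no such equation arises from changes of coordinates in $\Af^3$. We do not know whether the equations arising from true moduli can produce a small component of $\Hilb^d(\Af^3)$.
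\end{example}

\begin{thebibliography}{CEVV}

\bibitem[AIM]{AIM} American Institute of Mathematics, \emph{Problem list: Components of Hilbert schemes}, 2010, aimpl.org/hilbertschemes.

\bibitem[Ar]{Ar} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. \textbf{22} (2013), 363--388.

\bibitem[BBS]{BBS} K. Behrend, J. Bryan and B. Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013), 111--160.

\bibitem[BLR]{BLR} C. Bertone, P. Lella and M. Roggero, \emph{A Borel open cover of the Hilbert scheme}, J. Symbolic Comput. \textbf{53} (2013), 119--135.

\bibitem[Br]{Br} J. Brian\c{c}on, \emph{Description de $\Hilb^n\mathbb C\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

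\bibitem[CEVV]{CEVV} D. Cartwright, D. Erman, M. Velasco and B. Viray, \emph{Hilbert schemes of 8 points}, Algebra Number Theory \textbf{3} (2009), 763--795.

\bibitem[CGI]{CGI} L. W. Christensen, A. Gerko and S. B. Iyengar, \emph{Some non-principal rigid ideals in Gorenstein domains of dimension one}, arXiv:2608.21666.

\bibitem[CR]{CR} F. Cioffi and M. Roggero, \emph{Flat families by strongly stable ideals and a generalization of Gr\"obner bases}, J. Symbolic Comput. \textbf{46} (2011), 1070--1084.

\bibitem[E]{E} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[EU]{EU} D. Eisenbud and B. Ulrich, \emph{Duality and socle generators for residual intersections}, J. Reine Angew. Math. \textbf{756} (2019), 183--226.

\bibitem[Fo]{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

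\bibitem[Gi]{Gi} V. Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. \textbf{161} (2012), 2023--2111.

\bibitem[H1]{H1} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem[H2]{H2} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem[Ia]{Ia} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984), 337--378.

\bibitem[IE]{IE} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. \textbf{36} (1978), 145--188.

\bibitem[Je]{Je} J. Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777, updated 2026.

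\bibitem[SS]{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[SY]{SY} J. Sempliner and X. Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.

\bibitem[Si]{Si} K. \v{S}ivic, \emph{2-step ideals and commuting matrices}, arXiv:2609.24491.

\end{thebibliography}

\end{document}
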